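# The Exact Scope of the Final Coalgebra Theorem in ZF Set Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the Axiom of Choice, every bounded functor on sets has a final coalgebra. We determine how much of this theorem survives in Zermelo-Fraenkel set theory without choice. ZF proves it for every bounded functor that preserves nonempty intersections, and the final coalgebra is the greatest fixedpoint of a monotone operator on an explicit set. This covers nondeterministic and discrete probabilistic branching. The hypothesis is exactly the right one: in Gitik's model, a bounded functor $F$ preserves nonempty intersections if and only if every $C\times F(-)$ has a final coalgebra. So, relative to large cardinals, the general theorem is unprovable in ZF. Large cardinals are necessary for this conclusion.

# 1 Introduction

Final coalgebras give meaning to definitions of streams, infinite trees and processes. The basic existence theorem goes back to Aczel and Mendler [2] and Barr [5]. It says that a functor $F$ on sets has a final coalgebra if $F$ is *bounded*, meaning that each element of $F(X)$ involves only a bounded number of elements of $X$. The usual proofs rely on the Axiom of Choice.

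Paulson [14] sought final coalgebras in ordinary ZF, as mechanised in Isabelle, in the form of greatest fixedpoints over a fixed set. By redefining pairs and functions he obtained them for functors built from sums and products. Restricted powersets, and with them nondeterminism, remained out of reach. He suggested that choice might help by well-ordering the possible outcomes. This paper asks which functors have final coalgebras in ZF alone.

Consider the countable powerset functor, whose coalgebras are countably branching transition systems. One standard argument observes that countably many states are reachable from any given state, so that there is only a set of behaviours. But without choice, countable unions of countable sets may come in a proper class of sizes [13]. Another standard argument iterates the functor up to an uncountable regular cardinal [22]. But Gitik [10] has built a model of ZF that has no such cardinal.

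The answer depends on *supports*. A countable subset of $X$ determines the elements of $X$ that occur in it. A sequence in $X$ taken up to finitely many changes does not, since any one of its entries can be replaced. The functors that have supports are those that preserve nonempty intersections. We prove three things.

- ZF proves that every bounded functor with supports has a final coalgebra (Theorem 11).
- In Gitik's model, *every* functor $F$ without supports fails once labels are added: some $C\times F(-)$ has no final coalgebra (Theorem 18). Even the bounded functor $1+(-)^\omega/\mathrm{fin}$ has no fixedpoint there (Theorem 15).
- Over ZF, the general theorems for final coalgebras and for initial algebras are equivalent. Their failure has at least the consistency strength of the Axiom of Determinacy (Theorem 19 and Corollary 20).

The closest earlier work concerns well-founded objects. Jech [12] proved in ZF that the hereditarily countable sets form a set, and Diener [8] and Holmes [11] treated other sizes. Swan [17] extended Jech's method to initial algebras for "image preserving" equations and asked how much further it could go. Our positive theorem applies the same counting argument to the stages at which two behaviours are told apart. These stages are well-founded even though the behaviours are not. We combine this with Worrell's analysis of the terminal chain [22].

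On the negative side, Blass [6] used Gitik's model to exhibit an infinitary equational theory with no initial algebra. His equations encode the suprema of ordinals and do not present a functor. A counterexample among functors calls for a further property of Gitik's model, which we extract from its symmetries. The role of choice in related constructions has also been studied in type theory [15, 21].

*Outline.* Section 2 defines bounded functors and supports without choice, and proves some lemmas about ranks. Section 3 proves the final coalgebra theorem. Section 4 treats functors without supports and proves the converse. Section 5 discusses functors to which the theorem applies, and Section 6 draws conclusions. The facts needed about Gitik's model are derived in Appendix A.

# 2 Bounded Functors Without Choice

We work in ZF. A *functor* is an endofunctor of **Set** given by a formula with parameters. A *coalgebra* is a set $A$ with a map $f:A\to F(A)$; proper classes are not admitted. A *fixedpoint* of $F$ is a set $T$ in bijection with $F(T)$. By Lambek's lemma, final coalgebras and initial algebras are fixedpoints.

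The letter $\kappa$ denotes an infinite well-ordered cardinal. We write $f[Y]$ for an image and $\iota_Y$ for the inclusion map of a subset $Y$.

## 2.1 Narrow Sets

Following Diener [8], we measure a set by the ordinals onto which it can be mapped.

**Definition 1.** A set $Y$ is *$\kappa$-narrow* if there is no surjection from $Y$ onto $\kappa$.

Equivalently, the range of every partial function from $Y$ to the ordinals has order type less than $\kappa$. Subsets and images of $\kappa$-narrow sets are $\kappa$-narrow. Under choice the definition just says $|Y|<\kappa$.

**Lemma 2.**

*(a) Every set is $\kappa$-narrow for some $\kappa$.*

*(b) The union of two $\kappa$-narrow sets is $\kappa$-narrow.*

*(c) If $I$ and all $Y_i$ for $i\in I$ are $\kappa$-narrow, then $\bigcup_{i\in I}Y_i$ is $\kappa^+$-narrow. In particular, so is a product of two $\kappa$-narrow sets.*

*Proof.* A surjection from $Y$ onto $\kappa$ yields an injection from $\kappa$ into $\mathcal P(Y)$, so (a) follows from Hartogs' theorem. For (b), if $\kappa$ is the union of two sets then one of them has cardinality $\kappa$.

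For (c), let $f$ map the union into the ordinals. Let $g(i,\xi)$ be the $\xi$th element of $f[Y_i]$, and let $k(\eta,\xi)$ be the $\eta$th element of $\{g(i,\xi)\mid i\in I\}$, whenever these exist. Then $k$ is a partial function on $\kappa\times\kappa$ with the same range as $f$. That range therefore has cardinality at most $\kappa$. □

## 2.2 Carriers and Supports

**Definition 3.** A *carrier* of $t\in F(X)$ is a nonempty set $Y\subseteq X$ such that $t$ lies in the range of $F(\iota_Y)$.

Supersets of carriers are carriers. If $t=F(g)(t')$ for some $g:Z\to X$, then any nonempty subset of $X$ containing $g[Z]$ carries $t$. Part (b) of the next lemma is due to Trnková [19].

**Lemma 4.** *Let $Y$ carry $t\in F(X)$.*

*(a) If $f,g:X\to X'$ agree on $Y$, then $F(f)(t)=F(g)(t)$.*

*(b) If $Z$ carries $t$ and $Y\cap Z\neq\emptyset$, then $Y\cap Z$ carries $t$.*

*(c) If $Y$ also carries $t'\neq t$ and $f:X\to X'$ is injective on $Y$, then $F(f)(t)\neq F(f)(t')$.*

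*Proof.* Part (a) holds because $f\circ\iota_Y=g\circ\iota_Y$.

For (b), fix $a\in Y\cap Z$. Let $r_Y:X\to X$ fix each point of $Y$ and send all other points to $a$, and define $r_Z$ likewise. By (a) we have $t=F(r_Y\circ r_Z)(t)$, and the range of $r_Y\circ r_Z$ is $Y\cap Z$.

For (c), the map $f\circ\iota_Y$ is injective with nonempty domain, so it has a left inverse. Hence $F(f\circ\iota_Y)$ is injective. □

**Definition 5.** Let $X$ range over nonempty sets.

- $F$ *has supports* if, whenever a family of carriers of $t\in F(X)$ has nonempty intersection, that intersection carries $t$.
- $F$ is *bounded* if there is a $\kappa$ such that every element of every $F(X)$ has a $\kappa$-narrow carrier.
- $\kappa$ is a *bound* for $F$ if any two elements of any $F(X)$ have a common carrier $Y$ such that $Y\times Y$ is $\kappa$-narrow.

The first condition says that $F$ preserves nonempty intersections. Write $\operatorname{supp}(t)$ for the intersection of all carriers of $t$. If $F$ has supports, then every nonempty $Y$ with $\operatorname{supp}(t)\subseteq Y\subseteq X$ carries $t$. Indeed, $Y$ is the intersection of the sets $Y\cup Z$ as $Z$ ranges over the carriers of $t$.

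By Lemma 2, $F$ is bounded if and only if it has a bound. Any cardinal above a bound is a bound. If all elements have countable carriers then $\omega_1$ is a bound. Every quotient of a polynomial functor $\sum_{a\in A}(-)^{B_a}$ is bounded, and under choice our definition agrees with the usual one.

## 2.3 Basic Properties of Rankings

In a well-founded relation, the rank of a point is the least ordinal exceeding the ranks of all its predecessors. We need a version in which "all" becomes "almost all". Filters below may be improper.

**Definition 6.** A *ranking* consists of a set $R$, a function $\rho$ from $R$ to the ordinals, and a filter $D_x$ on $R$ for each $x\in R$, such that

$$\rho(x)=\min\{\alpha\mid R_\alpha\in D_x\},\qquad\text{where } R_\alpha=\{y\in R\mid\rho(y)<\alpha\}.$$

It is *$\kappa$-narrow* if each $D_x$ has a $\kappa$-narrow member. It is *principal* if each $D_x$ has a least member.

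**Lemma 7.** *In any ranking, the range of $\rho$ is an ordinal. Suppose the ranking is $\kappa$-narrow.*

*(a) If it is principal, then $\rho(x)<\kappa^+$ for all $x$.*

*(b) If $\kappa$ is regular, then $\rho(x)<\kappa$ for all $x$.*

*Proof.* Suppose $\beta$ is not a rank but some rank exceeds it. Take $x$ with the least such rank. Then $R_\beta=R_{\rho(x)}\in D_x$, so $\rho(x)\le\beta$, a contradiction.

Part (a) is the argument of Jech [12]; see also [8, 17]. Let $S_x$ be the least member of $D_x$. It is $\kappa$-narrow, and $\rho(x)=\sup\{\rho(y)+1\mid y\in S_x\}$. By recursion on $\rho(x)$, define a partial function $f_x$ on the set $\kappa^{<\omega}$ of finite sequences:

$$\begin{aligned}f_x(\langle\rangle)&=\rho(x),\\ f_x(\langle\xi\rangle^\frown s)&=\text{the $\xi$th element of }\{f_y(s)\mid y\in S_x,\ s\in\operatorname{dom}f_y\}.\end{aligned}$$

The displayed set has order type less than $\kappa$. Hence the range of $f_x$ includes that of $f_y$ for each $y\in S_x$. By induction it contains every ordinal up to $\rho(x)$. Since $\kappa^{<\omega}$ has cardinality $\kappa$, we obtain $\rho(x)<\kappa^+$.

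If (b) fails then some $x$ has rank exactly $\kappa$. Take a $\kappa$-narrow $S\in D_x$ with $S\subseteq R_\kappa$. By regularity $S\subseteq R_\alpha$ for some $\alpha<\kappa$, so $\rho(x)\le\alpha$, a contradiction. □

# 3 A Final Coalgebra Theorem

The plan follows that of [14]. We find a set $U$ in which recursion equations have unique solutions, and then take a greatest fixedpoint inside it. Here $U$ is a stage of the terminal chain. The whole difficulty lies in showing that a suitable stage exists.

## 3.1 The Terminal Chain and the Set $U$

The *terminal chain* of $F$ consists of sets $W_\alpha$ and commuting maps $w^\beta_\alpha:W_\beta\to W_\alpha$ for $\alpha\le\beta$. It is determined by

$$W_0=1,\qquad W_{\alpha+1}=F(W_\alpha),\qquad w^{\beta+1}_{\alpha+1}=F(w^\beta_\alpha),$$

with inverse limits at limit ordinals. Each coalgebra $(A,f)$ has maps $p_\alpha:A\to W_\alpha$ determined by

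$$p_{\alpha+1}=F(p_\alpha)\circ f,\qquad w^\beta_\alpha\circ p_\beta=p_\alpha.$$

These standard recursions involve no choices.

Given an ordinal $\theta$, put

$$U=W_\theta,\qquad m=w^{\theta+1}_\theta:F(U)\to U.$$

For $Z\subseteq U$, let $m_Z=m\circ F(\iota_Z)$ and let $\Phi(Z)$ be the range of $m_Z$. The operator $\Phi$ is monotone on the subsets of $U$. By the Knaster-Tarski theorem it has a greatest fixedpoint $J$, which includes every $Z$ such that $Z\subseteq\Phi(Z)$.

**Lemma 8 (Solution).** *For every coalgebra $(A,f)$, the map $p_\theta$ is the unique $h:A\to U$ such that $h=m\circ F(h)\circ f$.*

*Proof.* We have $m\circ F(p_\theta)\circ f=w^{\theta+1}_\theta\circ p_{\theta+1}=p_\theta$. If $h$ is any solution and $\alpha<\theta$, then

$$w^\theta_{\alpha+1}\circ h=w^{\theta+1}_{\alpha+1}\circ F(h)\circ f=F(w^\theta_\alpha\circ h)\circ f.$$

So $w^\theta_\alpha\circ h=p_\alpha$ for all $\alpha\le\theta$, by induction. □

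**Proposition 9.** *Suppose $m$ is injective.*

*(a) $J$, with structure map $m_J^{-1}$, is a final coalgebra.*

*(b) If $F$ has supports, then $J=\bigcap_{n<\omega}\Phi^n(U)$.*

*(c) If $F$ preserves injections, then the least fixedpoint of $\Phi$ is an initial algebra.*

These arguments are familiar [20, 22]. We give them to show that they need no choice.

*Proof.* (a) If $J\neq\emptyset$ then $\iota_J$ has a left inverse, so $m_J$ is injective. If $J=\emptyset$ then $\Phi(J)=J$ forces $F(J)=\emptyset$. In either case $m_J$ is a bijection from $F(J)$ onto $J$.

A map $g:A\to J$ is a homomorphism from $(A,f)$ precisely when $\iota_J\circ g$ solves the equation of Lemma 8. So it suffices to show that the solution $h$ takes its values in $J$. The map $F(h)$ factors through $F(\iota_{h[A]})$, so the equation gives $h[A]\subseteq\Phi(h[A])$. Hence $h[A]\subseteq J$.

(b) Let $Z$ be the intersection, so that $J\subseteq Z$. If $F(1)=\emptyset$ then $F(U)=\emptyset$ and $Z=\emptyset$. Otherwise there is a coalgebra on $1$, so $J$ and $Z$ are nonempty. Each $z\in Z$ equals $m(t)$ for a unique $t$. Every $\Phi^n(U)$ carries this $t$, and therefore $Z$ does. Thus $Z\subseteq\Phi(Z)$, and $Z\subseteq J$.

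(c) Now every $m_Z$ is a bijection onto $\Phi(Z)$. Put $I_0=\emptyset$ and $I_{\alpha+1}=\Phi(I_\alpha)$, with unions at limits. This increasing chain reaches the least fixedpoint $I$. Given an algebra $a:F(A)\to A$, define $g_\alpha:I_\alpha\to A$ by $g_{\alpha+1}\circ m_{I_\alpha}=a\circ F(g_\alpha)$, with unions at limits. By induction, each $g_\alpha$ extends the earlier ones, and every homomorphism from $I$ restricts to $g_\alpha$. Their union is the unique homomorphism. □

## 3.2 Telling Behaviours Apart

If two elements of the terminal chain first differ at a late stage, then pairs from their carriers must first differ at stages leading up to it. The next lemma makes this precise.

**Lemma 10 (Separation).** *Let $\kappa$ be a bound for $F$. If $w^{\theta+1}_\theta$ is not injective, then some $\kappa$-narrow ranking has a point of rank $\theta$. If $F$ has supports, the ranking can be taken to be principal.*

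*Proof.* Let $R$ be the set of triples $(\alpha,u,v)$ such that $\alpha\le\theta$ and $u,v$ are distinct elements of $W_{\alpha+1}$ with the same image in $W_\alpha$. Put $\rho(\alpha,u,v)=\alpha$. By hypothesis, $\rho$ takes the value $\theta$.

Suppose $\alpha\le\theta$ and $s,t\in W_\alpha$ are distinct. The first stage at which their images differ is neither $0$ nor a limit, so it has the form $\beta+1\le\alpha$. Put

$$d_\alpha(s,t)=\bigl(\beta,\;w^\alpha_{\beta+1}(s),\;w^\alpha_{\beta+1}(t)\bigr)\in R_\alpha.$$

For $Y\subseteq W_\alpha$, put $\Delta_\alpha(Y)=\{d_\alpha(s,t)\mid s,t\in Y,\ s\neq t\}$.

Now let $x=(\alpha,u,v)\in R$. Then $u,v\in F(W_\alpha)$ and $W_\alpha$ is nonempty. Let $D_x$ consist of the subsets of $R$ that include $\Delta_\alpha(Y)$ for some common carrier $Y$ of $u$ and $v$.

*$D_x$ is a filter.* Let $Y$ and $Z$ be common carriers. If they meet, then $Y\cap Z$ is a common carrier by Lemma 4(b). If they are disjoint, take $a\in Y$. Then $\{a\}=Y\cap(Z\cup\{a\})$ is a common carrier, so $\emptyset\in D_x$.

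*The rank condition holds.* Certainly $R_\alpha\in D_x$. Suppose that $\Delta_\alpha(Y)\subseteq R_\gamma$ for some common carrier $Y$ and some $\gamma<\alpha$. Then $w^\alpha_\gamma$ is injective on $Y$. By Lemma 4(c), the map $F(w^\alpha_\gamma)=w^{\alpha+1}_{\gamma+1}$ separates $u$ from $v$. This is impossible, because $\gamma+1\le\alpha$ and their images in $W_\alpha$ agree.

*The ranking is $\kappa$-narrow.* This holds because $\Delta_\alpha(Y)$ is an image of a subset of $Y\times Y$.

Finally, suppose $F$ has supports and let $S=\operatorname{supp}(u)\cup\operatorname{supp}(v)$. If $S\neq\emptyset$, it is the least common carrier. If $S=\emptyset$, every singleton is a common carrier. In both cases $\Delta_\alpha(S)$ is the least member of $D_x$. □

## 3.3 The Greatest Fixedpoint is a Final Coalgebra

**Theorem 11 (Final Coalgebra).** *Let $F$ be a functor with supports and with bound $\kappa$, and put $\theta=\kappa^+$. Then $m:F(U)\to U$ is injective, and the greatest fixedpoint $J=\bigcap_{n<\omega}\Phi^n(U)$ is a final $F$-coalgebra.*

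*Proof.* By Lemma 7(a), no principal $\kappa$-narrow ranking has a point of rank $\kappa^+$. So $m$ is injective by Lemma 10, and Prop. 9 applies. □

Nothing is assumed about the cofinality of $\kappa^+$, which may be $\omega$. If $F$ has a *regular* bound $\kappa$, then Lemma 7(b) shows that $m$ is injective for $\theta=\kappa$, with or without supports. That case is Worrell's argument.

The countable powerset functor $\mathcal P_c$ has bound $\omega_1$, so the theorem uses $\theta=\omega_2$. ZF cannot improve on this, since $\omega_1$ is singular in the Feferman-Levy model.

**Proposition 12.** *If $\omega_1$ is singular and $F=\mathcal P_c$, then $m$ is not injective for any $\theta<\omega_2$.*

*Proof.* By Jech [12], the hereditarily countable sets form a set $H$, and if $\omega_1$ is singular then $H$ has members of every rank below $\omega_2$. Regard $H$ as a coalgebra under $x\mapsto x$, and write $x\approx_\beta y$ for $p_\beta(x)=p_\beta(y)$.

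By Lemma 8, $p_\theta(x)=m(p_\theta[x])$. If $m$ were injective, then $p_\theta$ would be injective by $\in$-induction. It therefore suffices to find distinct $a\approx_\theta b$ in $H$.

For $x\in H$, define members of $H$ by recursion:

$$u_x=\{a_y\mid y\in x\},\qquad b_x=\{u_x\cup\{b_y\}\mid y\in x\},\qquad a_x=b_x\cup\{u_x\}.$$

We have $a_x\neq b_z$ for all $z$, by induction on $x$. For if $a_x=b_z$ then $u_x\in b_z$, so $u_x$ contains some $b_y$, and then $b_y=a_{y'}$ for some $y'\in x$.

Also $a_x\approx_{\operatorname{rank}x}b_x$, again by induction. If $y\in x$ has rank $\beta$, then $a_y\approx_\beta b_y$. Hence $u_x\approx_{\beta+1}u_x\cup\{b_y\}$, and so $a_x\approx_{\beta+2}b_x$. Since the rank of $x$ is the supremum of these ordinals $\beta+1$, the claim follows. Now take $x$ of rank $\theta$. □

# 4 Functors Without Supports

Lemma 7(a) shows that one cannot assign a countable cofinal set to every limit ordinal at once. We shall see that one can consistently make such an assignment *up to finitely many changes*. A functor without supports is able to exploit it.

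## 4.1 Ladders

**Definition 13.** A *ladder* on an ordinal $\alpha>0$ is a map $c:\omega\to\alpha$ such that, for each $\beta<\alpha$, we have $c(n)\ge\beta$ for all but finitely many $n$.

For example, the constant sequence $\beta$ is a ladder on $\beta+1$. Consider two statements.

- **(L)** For every ordinal $\delta$ there is a family $\{L_\alpha\}_{0<\alpha<\delta}$ such that $L_\alpha$ is a nonempty set of ladders on $\alpha$, any two of which agree at all but finitely many places.
- **(C)** If a family of subsets of a set $Y$ contains $\emptyset$ and all singletons, and is closed under countable unions, then it contains $Y$.

**Proposition 14.** *Gitik's model satisfies (L) and (C). Hence ZF + (L) + (C) is consistent, provided ZFC is consistent with a proper class of strongly compact cardinals.*

*Proof.* See Appendix A.

## 4.2 A Bounded Functor With No Fixedpoint

Let $Q(X)=X^\omega/\mathrm{fin}$ be the set of sequences in $X$, two being identified if they differ at finitely many places. Write $[s]$ for the class of $s$, and put $Q(f)([s])=[f\circ s]$. This is a standard example of a functor without supports [3, 9]. The functor $1+Q(-)$ has countable carriers and preserves pullbacks.

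**Theorem 15 (Independence).** *Under (L), no set $T$ admits an injection $1+Q(T)\to T$. Hence, under the consistency assumption of Prop. 14, ZF proves neither that $1+Q(-)$ has a final coalgebra nor that it has an initial algebra.*

*Proof.* Let $k$ be such an injection, and let $*$ be the element of $1$. Fix $\delta$ and a family as in (L). Define $e:\delta\to T$ by

$$e(0)=k(*),\qquad e(\alpha)=k([e\circ c])\quad\text{for any }c\in L_\alpha.$$

The value does not depend on $c$, so no choice is made.

Suppose $\alpha$ is least such that $e(\alpha)=e(\beta)$ for some $\beta<\alpha$. Then $\beta>0$. Take $c\in L_\alpha$ and $c'\in L_\beta$. Since $k$ is injective and $e$ is injective on $\alpha$, we have $c(n)=c'(n)$ for almost all $n$. But $c'(n)<\beta\le c(n)$ for almost all $n$.

Thus every ordinal $\delta$ injects into $T$, contrary to Hartogs' theorem. □

The same proof works if sequences are also identified with their shifts. This gives a very simple instance of Blass's phenomenon [6]. Under (L), the theory with one constant, one $\omega$-ary operation $\ell$ and the single equation

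$$\ell(x_0,x_1,x_2,\ldots)=\ell(x_1,x_2,x_3,\ldots)$$

has no initial algebra.

## 4.3 The Converse Theorem

The argument extends to an arbitrary functor without supports. The first step is to find a countable witness.

**Lemma 16.** *Assume (C), and suppose $F$ does not have supports. Then some $t\in F(X)$ has carriers $X=X_0\supseteq X_1\supseteq\cdots$ whose intersection $K$ is nonempty and does not carry $t$.*

*Proof.* Take $t\in F(X)$ and a family of carriers whose intersection $K_0$ is nonempty and does not carry $t$. Let

$$\mathcal I=\{B\subseteq X\setminus K_0\mid X\setminus B\text{ carries }t\}.$$

This family contains $\emptyset$ and all singletons from $X\setminus K_0$. It is closed under finite unions by Lemma 4(b), and it does not contain $X\setminus K_0$. By (C), some sequence $B_0,B_1,\ldots$ in $\mathcal I$ has its union outside $\mathcal I$. Put $X_n=X\setminus\bigcup_{i<n}B_i$. □

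**Lemma 17.** *Assume (L) and (C), and suppose $F$ does not have supports. Then there is a set $C$ such that no set $T$ admits an injection $C+F(T)\to T$.*

*Proof.* Take $t$, $X_n$ and $K$ from Lemma 16. For $z\in X\setminus K$, let $n(z)$ be the largest $n$ with $z\in X_n$. For a ladder $c$ on $\alpha$, define $\bar c:X\to\alpha$ by $\bar c(z)=c(n(z))$ if $z\notin K$, and $\bar c(z)=0$ if $z\in K$.

Let $C=X^{<\omega}$, and write $sz$ for the sequence $s$ followed by $z$. Suppose that $j:C\to T$ and $k:F(T)\to T$ are injections with disjoint ranges. Fix $\delta$ and a family as in (L). Define $e:\delta\times C\to T$ by recursion on the first argument:

$$\begin{aligned}e(0,s)&=j(s),\\ e(\alpha,s)&=k\bigl(F(h_{c,s})(t)\bigr)\quad\text{for any }c\in L_\alpha,\end{aligned}$$

where $h_{c,s}:X\to T$ is given by $h_{c,s}(z)=e(\bar c(z),sz)$. If two ladders agree from $n$ onwards, the corresponding maps agree on the carrier $X_n$. So by Lemma 4(a), the value does not depend on $c$.

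We claim that $e$ is injective. Assume inductively that it is injective on $\alpha\times C$, and suppose $e(\alpha,s)=e(\beta,s')$ with $\beta\le\alpha$. If $\beta=0$, then $\alpha=0$ and $s=s'$ by the assumptions on $j$ and $k$. Otherwise take $c\in L_\alpha$ and $c'\in L_\beta$, and put $h=h_{c,s}$ and $h'=h_{c',s'}$. Then

$$F(h)(t)=F(h')(t).\tag{1}$$

By the induction hypothesis, $h$ is injective, and

$$h(z)=h'(z')\quad\text{implies}\quad z=z',\ \ s=s'\ \text{ and }\ \bar c(z)=\bar c'(z).\tag{2}$$

Let $E=\{z\in X\mid h(z)=h'(z)\}$. Fix $a\in K$, and let $r:T\to X$ invert $h$ on its range and send all other points to $a$. By (1),

$$t=F(r\circ h)(t)=F(r\circ h')(t).$$

By (2), the range of $r\circ h'$ lies in $E\cup K$, so $E\cup K$ carries $t$. By Lemma 4(b), so does $(E\cup K)\cap X_n$ for every $n$. Since $K$ is not a carrier, $E\setminus K$ must meet every $X_n$.

Now (2) gives $s=s'$, and it gives $c(n)=c'(n)$ for infinitely many $n$. If $\beta<\alpha$ then $c'(n)<\beta\le c(n)$ for almost all $n$, so we must have $\beta=\alpha$. This proves the claim.

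Again every ordinal injects into $T$, which is impossible. □

**Theorem 18 (Converse).** *Assume (L) and (C), as in Gitik's model. For a bounded functor $F$, the following are equivalent.*

*(a) $F$ has supports.*

*(b) $C\times F(-)$ has a final coalgebra for every set $C$.*

*(c) $C+F(-)$ has a final coalgebra for every set $C$.*

*(d) $C+F(-)$ has a fixedpoint for every set $C$.*

*Proof.* The functors $C\times F(-)$ and $C+F(-)$ inherit bounds and supports from $F$. So (a) implies (b) and (c) by Theorem 11. Next, (c) implies (d) by Lambek's lemma, and (d) implies (a) by Lemma 17.

Finally, suppose (b) holds and (a) fails. Take $C$ from Lemma 17, and let $T$ be a final coalgebra for $(C+1)\times F(-)$. Since (a) fails, some $F(X)$ is nonempty, and hence so is $F(1)$. There is then a coalgebra on $1$, so $T$ is nonempty. As $T\cong(C+1)\times F(T)$, the set $F(T)$ is nonempty too. Hence $C+F(T)$ injects into $T$, a contradiction. □

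Condition (b) says that $F$ has all cofree coalgebras. If $F$ preserves injections, we may add the condition that every $C+F(-)$ has an initial algebra, which says that $F$ has all free algebras. It follows from (a) by Prop. 9(c), and it implies (d).

## 4.4 The Strength of the General Theorem

We return to plain ZF. Rankings turn out to be the only obstacle to the general theorem.

**Theorem 19.** *The following are equivalent.*

*(a) Every bounded functor has a final coalgebra.*

*(b) Every bounded functor that preserves injections has an initial algebra.*

*(c) For each $\kappa$, some ordinal exceeds all ranks in all $\kappa$-narrow rankings.*

*Proof.* By Lemma 10 and Prop. 9, (c) implies (a) and (b).

For the converses, fix $\kappa$. Let $G(X)$ be the set of filters on $X$ that have a $\kappa$-narrow member. For $f:X\to Y$, put

$$G(f)(D)=\{Z\subseteq Y\mid f^{-1}[Z]\in D\}.$$

This functor preserves injections. It is bounded, because each nonempty member of a filter carries that filter. So either (a) or (b) yields an injection $k:G(T)\to T$.

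Take any $\kappa$-narrow ranking. If $\rho(x)=\alpha$, then $D_x\cap\mathcal P(R_\alpha)$ belongs to $G(R_\alpha)$. We may therefore define $e:R\to T$ by recursion on rank:

$$e(x)=k\bigl(G(e{\restriction}R_\alpha)(D_x\cap\mathcal P(R_\alpha))\bigr).$$

We show that $e(x)=e(y)$ implies $\rho(x)=\rho(y)$, by induction on the larger rank. Suppose instead that $\beta=\rho(y)<\rho(x)=\alpha$. The filter $k^{-1}(e(y))$ contains $e[R_\beta]$, and it equals $k^{-1}(e(x))$. Therefore

$$\{z\in R_\alpha\mid e(z)\in e[R_\beta]\}\in D_x.$$

By the induction hypothesis this set is $R_\beta$, which contradicts $\rho(x)>\beta$.

So a subset of $T$ maps onto the range of $\rho$, which is an ordinal. If $T$ is $\lambda$-narrow, all ranks are below $\lambda$. □

**Corollary 20.** *If there are arbitrarily large regular cardinals, then every bounded functor has a final coalgebra. If ZF is consistent with the failure of that conclusion, then ZF is consistent with the Axiom of Determinacy.*

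*Proof.* The first claim follows from Lemma 7(b) and Theorem 19. If its conclusion fails, then all regular cardinals lie below some $\kappa$. Force with finite partial functions from $\omega$ to $\kappa$. In the extension every limit ordinal has cofinality $\omega$, so every uncountable cardinal is singular. Busche and Schindler [7] show that this hypothesis implies determinacy in the $L(\mathbb R)$ of a forcing extension of HOD. □

# 5 Functors With Supports

Call a functor *admissible* if it is bounded and has supports. Theorem 11 applies to all of these, and the usual ways of specifying a type of system stay within them.

## 5.1 Sums, Products and Composition

**Proposition 21.** *Constant functors and the identity functor are admissible. Admissible functors are closed under set-indexed sums, set-indexed products and composition.*

*Proof.* Let $X$ be nonempty and fix $a\in X$. For a constant functor, every nonempty subset of $X$ is a carrier. For the identity, the carriers of $x$ are the subsets containing $x$.

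Given a family $\{F_i\}_{i\in I}$, Replacement yields one $\kappa$ that is a bound for every $F_i$ and for which $I$ is $\kappa$-narrow. An element of the sum has the same carriers as it has in its summand. The carriers of an element $\{t_i\}_{i\in I}$ of the product are the common carriers of the $t_i$. This needs no choice, since each $F_i(\iota_Y)$ is injective for nonempty $Y$. So the product has supports, and $\{a\}\cup\bigcup_i\operatorname{supp}(t_i)$ is a $\kappa^+$-narrow carrier by Lemma 2.

For composition, let $\kappa$ be a bound for $F$ and $G$, and let $t\in F(G(X))$. If $G(X)=\emptyset$, every nonempty subset of $X$ carries $t$. Otherwise, for nonempty $Y\subseteq X$, the range $G_Y$ of the injection $G(\iota_Y)$ is nonempty. The set $Y$ carries $t$ for $F\circ G$ precisely when $G_Y$ carries $t$ for $F$. Since $Y\mapsto G_Y$ preserves nonempty intersections, $F\circ G$ has supports. If $S\subseteq G(X)$ is a $\kappa$-narrow carrier for $F$, then $\{a\}\cup\bigcup_{s\in S}\operatorname{supp}(s)$ is a $\kappa^+$-narrow carrier for $F\circ G$. □

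## 5.2 Powersets, Distributions and Quotients

The functors of finite, countable and $\kappa$-narrow subsets are admissible, with $\operatorname{supp}(t)=t$. So is the functor of countably supported probability distributions, where the support consists of the points of positive mass. By Prop. 21, ZF provides final coalgebras for labelled transition systems of bounded branching, for discrete Markov chains, and for mixtures of the two.

A quotient of $\sum_{a\in A}(-)^{B_a}$ is admissible if it identifies $(a,f)$ with $(b,g)$ only when $f$ and $g$ have the same range. These are the functors presented by Swan's image preserving equations [17]. They include bags and the functor for unordered trees of any arity.

The bounded natural functors of Isabelle/HOL [18] come with an operation returning the set of elements that occur in a value. Their axioms make this set the support, so their analogues on **Set** are admissible. The larger class of all quotients of polynomial functors, used in Lean with the help of choice [4], contains the counterexample of Theorem 15.

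## 5.3 Non-Well-Founded Sets

The proof of Theorem 11 does not use Foundation. It therefore yields a version of Jech's theorem for Aczel's universe [1].

**Corollary 22.** *Replace Foundation by Aczel's Anti-Foundation Axiom. For each $\kappa$, there is a set of all $x$ such that every member of the transitive closure of $\{x\}$ is $\kappa$-narrow. In particular, the hereditarily countable sets, well-founded or not, form a set.*

*Proof.* Let $J$ be the final coalgebra of the functor of $\kappa$-narrow subsets. For each such $x$, the transitive closure of $\{x\}$ is a coalgebra. Let $b(x)$ be the image of $x$ in $J$. By finality, the maps from these coalgebras agree where they overlap, and the relation $b(x)=b(y)$ is a bisimulation for membership. Under the Anti-Foundation Axiom, bisimilar sets are equal. So $b$ injects the class into $J$, and Replacement applies. □

# 6 Conclusions

Nondeterministic and probabilistic systems have final semantics in ZF as it stands. There is no need to well-order the outcomes or to assume a regular cardinal. The construction has the form used by a fixedpoint package: a bounding set, a monotone operator and an appeal to the Knaster-Tarski theorem. Unlike the construction in [14], it solves $J\cong F(J)$ only up to a specified bijection, and its bounding set depends on $F$.

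Among classes of bounded functors closed under adding labels, Theorem 18 shows that those with supports are as far as ZF can go. The negative results depend on large cardinals, as Corollary 20 shows they must.

Some questions remain. The exact consistency strength of the failure lies between determinacy and a proper class of strongly compact cardinals. We do not know whether the equivalent statements of Theorem 19 imply that there are arbitrarily large regular cardinals. Finally, Lemma 7 uses excluded middle, and Swan's question [17] about intuitionistic ZF applies equally to final coalgebras.

# A Proof of Prop. 14

Gitik [10] starts with a suitably prepared model $M$ of ZFC with a proper class of strongly compact cardinals. He forms a symmetric extension $N$ by a class forcing; see also the exposition in [16]. Let Reg be the class of regular cardinals of $M$. We use only the following features of the construction.

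1. For each uncountable $\lambda\in\mathrm{Reg}$, the forcing adds an injection $g_\lambda:\omega\to\lambda$ with unbounded range. It has a canonical name $\dot g_\lambda$.
2. Let $\Gamma$ be the group of families $\pi=\{\pi_\lambda\}_{\lambda\in\mathrm{Reg}}$, where $\pi_\lambda$ is a permutation of $\lambda$ moving finitely many points, and all but finitely many $\pi_\lambda$ are the identity. This group acts on the Boolean completion of the forcing, and hence on names. It acts on $\dot g_\lambda$ by permuting the values of the sequence through its $\lambda$th component.
3. For finite $e\subseteq\mathrm{Reg}$, let $\Gamma_e$ consist of those $\pi$ with $\pi_\lambda=\mathrm{id}$ for all $\lambda\in e$. A name is *symmetric* if some $\Gamma_e$ fixes it. The values of the hereditarily symmetric names form $N$. Gitik's theorem is that $N$ is a model of ZF, containing $M$ and having the same ordinals.

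Each $\Gamma_e$ is a normal subgroup with only a set of cosets. So the orbit of a symmetric name is a set.

We also use a routine fact about names. Suppose $\{S_i\}_{i\in I}\in M$ is a family of $\Gamma$-invariant sets of hereditarily symmetric names. Then the function sending $i$ to the set of values of the names in $S_i$ belongs to $N$. Indeed, its canonical name is hereditarily symmetric and is fixed by all of $\Gamma$.

*Proof of (L).* Fix $\delta$. For each uncountable $\lambda\in\mathrm{Reg}\cap\delta$, let $E_\lambda$ be the set of values of the names in the orbit of $\dot g_\lambda$. By the fact above, the whole family $\{E_\lambda\}$ belongs to $N$.

Each member of $E_\lambda$ has the form $\sigma\circ g_\lambda$, where $\sigma$ moves finitely many points. Since $g_\lambda$ is injective, $\sigma\circ g_\lambda$ differs from $g_\lambda$ at only finitely many places.

For $g\in E_\lambda$, put $g^*(n)=\max_{i\le n}g(i)$. As $g$ is unbounded, $g^*$ is a ladder on $\lambda$. Suppose $g,g'\in E_\lambda$ agree from $n$ onwards. Some later common value exceeds the first $n$ values of both, and from that point $g^*$ and $g'^*$ agree.

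In $M$, choose for each limit ordinal $\alpha<\delta$ an increasing cofinal map $\varphi_\alpha:\mathrm{cf}^M(\alpha)\to\alpha$. In $N$, define

$$L_\alpha=\begin{cases}\{\text{the constant sequence }\beta\}&\text{if }\alpha=\beta+1,\\ \{\varphi_\alpha\}&\text{if }\mathrm{cf}^M(\alpha)=\omega,\\ \{\varphi_\alpha\circ g^*\mid g\in E_\lambda\}&\text{if }\mathrm{cf}^M(\alpha)=\lambda>\omega.\end{cases}$$

This family witnesses (L). □

Property (C) is a known feature of Gitik's model. It follows quickly from the same description.

*Proof of (C).* We first show that in $N$, every set $Y$ is a well-ordered union of well-orderable sets. Take a hereditarily symmetric name for $Y$, and let $S$ be the closure of its domain under $\Gamma$. For finite $e\subseteq\mathrm{Reg}$, let $S_e$ be the set of names in $S$ fixed by $\Gamma_e$, and let $Y_e$ be the set of their values. For a large enough $\delta$, the sets $Y_e$ with $e\subseteq\delta$ cover $Y$.

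Since $\Gamma_e$ is normal, $S_e$ is $\Gamma$-invariant. So the family of these sets $Y_e$ belongs to $N$, and its index set is well-orderable. An enumeration of $S_e$ in $M$ yields a name, fixed by $\Gamma_e$, for a map from an ordinal onto $Y_e$. Thus each $Y\cap Y_e$ is well-orderable in $N$.

Now work in $N$, and let $\mathcal I$ be a family of subsets of $Y$ as in (C). By induction on $\alpha$, it is closed under unions of sequences of length $\alpha$. At a limit $\alpha$, take a ladder $c$ and form the countable union of the partial unions of lengths $c(n)$. Hence $\mathcal I$ contains every well-orderable subset of $Y$, and therefore it contains $Y$. □
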